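\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical Densities for Measurable Symbols]{Critical Densities in Spectral Subspaces of Elliptic Operators with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Klotz found a critical density for sampling and interpolation in the spectral subspaces of $-\dv a\nabla$ on $\R^d$ when the symbol $a$ is smooth and slowly oscillating. We prove that for $d\le2$ a sharp critical density exists for every bounded, measurable, uniformly elliptic symbol. For every $d\ge3$ this is false, even for H\"older symbols: a set of sampling can be uniformly sparser than a set of interpolation. In all dimensions we obtain the critical density for periodic symbols and for symbols that oscillate slowly in the mean. The main analytic step is the continuity of the density of states for planar operators with measurable coefficients.
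\end{abstract}

\maketitle

\section{Introduction}

The functions in $L^2(\R^d)$ with Fourier transform supported in $\{|\xi|^2\le\Omega\}$ form a spectral subspace of the Laplacian. Put $c_d=|B_1|/(2\pi)^d$. By Landau's theorem \cite{La}, stable reconstruction in this space takes at least $c_d\Omega^{d/2}$ samples per unit volume, and at most that many values can be interpolated. We ask which elliptic operators have such a threshold.

A \emph{symbol} is a measurable function $a$ on $\R^d$ with values in the real symmetric matrices, such that $\theta I\le a\le\Theta I$ for some $\theta,\Theta>0$. For $\Omega>0$ set
\[
H_a=-\dv a\nabla,\qquad PW_\Omega(H_a)=\chi_{[0,\Omega]}(H_a)L^2(\R^d).
\]
This space has a reproducing kernel $k$. A set $S\subseteq\R^d$ is a \emph{set of sampling} if $\sum_{s\in S}|f(s)|^2\asymp\|f\|_2^2$ on $PW_\Omega(H_a)$. It is a \emph{set of interpolation} if every sequence in $\ell^2(S)$ is the restriction of some $f\in PW_\Omega(H_a)$. The Beurling densities with respect to a measure $\mu$ are
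\[
D^-_\mu(S)=\liminf_{r\to\infty}\inf_x\frac{\#(S\cap B_r(x))}{\mu(B_r(x))},\qquad
D^+_\mu(S)=\limsup_{r\to\infty}\sup_x\frac{\#(S\cap B_r(x))}{\mu(B_r(x))}.
\]
We write $D^\pm$ for Lebesgue measure, $D_0^\pm$ for $k(x,x)\,dx$, and $D_\nu^\pm$ for $d\nu=(\det a)^{-1/2}dx$. The starting point is the following result.\footnote{Smooth Hermitian symbols are also admitted in \cite{GK}. We treat real symbols only. Theorem numbers refer to the arXiv version.}

\begin{thm*}[A, Gr\"ochenig and Klotz \cite{GK}]
Let $a\in C_b^\infty$ and $\nabla a(x)\to0$ as $|x|\to\infty$. Sets of sampling satisfy $D_0^-\ge1$ and $D_\nu^-\ge c_d\Omega^{d/2}$. Sets of interpolation satisfy $D_0^+\le1$ and $D_\nu^+\le c_d\Omega^{d/2}$.
\end{thm*}

Our main result is that in low dimensions the critical density exists without any assumption on the symbol.

\begin{thm*}[B]
Let $d\le2$, let $a$ be any symbol, and let $\Omega>0$.

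(i) Every set of sampling $S$ for $PW_\Omega(H_a)$ satisfies $D_0^-(S)\ge1$.

(ii) Every set of interpolation $T$ satisfies $D_0^+(T)\le1$.

(iii) For every $\eps>0$ there are a set of sampling with $D_0^+(S)\le1+\eps$ and a set of interpolation with $D_0^-(T)\ge1-\eps$.
\end{thm*}

The range of dimensions is optimal.

\begin{thm*}[C]
Let $d\ge3$ and $\Omega>0$. There is a symbol $a$, H\"older continuous of every order less than one, such that $PW_\Omega(H_a)$ has a set of sampling $S$ and a set of interpolation $T$ with
\[
D^+(S)<D^-(T)\qquad\text{and}\qquad D_0^+(S)<1<D_0^-(T).
\]
\end{thm*}

By the first inequality, no change of measure can produce a critical density for this space. Large classes of symbols nevertheless behave well in higher dimensions.

\begin{thm*}[D]
Statements (i) and (ii) of Theorem B hold in each of the following cases.

(a) The symbol is slowly oscillating in the mean, that is, for every $y\in\R^d$,
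\begin{equation}\label{mean}
\lim_{r\to\infty}\sup_z\,r^{-d}\int_{B_r(z)}|a(x+y)-a(x)|\,dx=0 .
\end{equation}
The critical value of $D_\nu^\pm$ is then $c_d\Omega^{d/2}$.

(b) The symbol is periodic. The critical value of $D^\pm$ is then the integrated density of states $\cN(\Omega)$.

(c) The symbol is Bohr almost periodic and $\Omega$ avoids a countable set.

(d) $d=3$ and $a$ is a scalar function in $W^{2,\infty}$.

(e) $\Omega$ is not an eigenvalue of any limit operator of $H_a$.

\noindent Statement (iii) also holds, except possibly in case (b) when $\Omega$ is an eigenvalue.
\end{thm*}

Case (a) contains Theorem A. Case (e) removes the smoothness assumption from \cite[Thm.~3.1]{GK}. On the line the critical density has an elementary description.

\begin{cor*}[E]
Let $d=1$, let $a$ be any symbol, and let $Z$ be the zero set of a nontrivial real solution of $-(au')'=\Omega u$. Then $D_0^\pm$ is the Beurling density with respect to the counting measure of $Z$.
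\end{cor*}

Thus, asymptotically, one needs one sample for each zero of $u$.

\medskip
\textbf{Sampling in spectral subspaces.} Theorem A rests on the abstract density theorem of \cite{FGHKR}, which requires a uniformly localized kernel. Under the same localization hypotheses, Bownik and van Velthoven constructed sets of sampling \cite{BV1} and of interpolation \cite{BV2} near the critical density. This gives statement (iii) for the symbols of Theorem A. Our arguments do not need uniform localization of $k$.

\textbf{The density of states.} Bourgain and Klein \cite{BK} proved that the density of states of $-\Delta+V$ is continuous for bounded $V$ and $d\le3$. We prove continuity for $H_a$ in the plane. In particular, a periodic planar $H_a$ with measurable symbol has no eigenvalues. This was known for more regular symbols \cite{ShS} and near the bottom of the spectrum \cite{AKS}. For $d\ge3$ it fails by Filonov's example \cite{Fi}, which is the input for Theorem C.

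\textbf{Variable bandwidth.} For $d=1$, the spaces $PW_\Omega(H_a)$ model variable bandwidth \cite{GK0}. Critical densities were known for eventually constant \cite{GK0}, slowly oscillating \cite{GK}, and piecewise constant \cite{CGK} symbols. Corollary E covers all symbols. The link between zeros and the density of states is classical in oscillation theory.

\textbf{What is left open.} We do not decide whether Theorem B holds for all \emph{smooth} symbols when $d\ge3$. For these we have Theorem D and the unconditional Theorem~\ref{main}, which loses an arbitrarily small amount of bandwidth.

\medskip
\textbf{Methods.} \emph{Traces.} Landau's comparison of traces is applied to smoothed spectral projections. Sets near the critical density come from restricted invertibility \cite{SS}. The passage to complements in that step is related to the use of Naimark complements in \cite{BV2}.

\emph{Nodal sets and quasiconformal maps.} Following Bourgain and Klein, we turn an atom of the density of states into a solution that is very small near prescribed points. To exclude such a solution we use the perforation method of Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN}. For measurable symbols the resulting change of variables is far from conformal. We handle this by passing to a subharmonic limit with the help of \cite{APR}.

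\emph{Tunneling.} For Theorem C we couple distant compactly supported eigenfunctions in pairs. Only the sum of each pair stays below $\Omega$.

\medskip
Section 2 collects preliminaries. The general density theorem is stated in Section 3 and proved in Section 4. Section 5 treats the density of states, Section 6 computes critical densities, and Section 7 proves Theorem C.

\section{Preliminaries}

\subsection{Notation}
The operator $H=H_a$ is defined by its form on $W^{1,2}(\R^d)$, and $P_J=\chi_J(H)$. The letter $B$ denotes a ball. Terms $o(|B|)$ are uniform in the center as the radius tends to infinity. A set $S$ is \emph{relatively separated} if $\sup_x\#(S\cap B_1(x))<\infty$. We write $R_Sf=f|_S$, and $1_B$ is multiplication by $\chi_B$ on $L^2$ or on $\ell^2(S)$. Local boundedness, H\"older and Harnack estimates are used as in \cite[Ch.~8]{GT}.

\subsection{The Paley--Wiener space}
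By the theorems of Nash and Aronson \cite{St}, the heat kernel of $H$ satisfies
\begin{equation}\label{heat}
\begin{gathered}
p_t(x,x)\ge ct^{-d/2},\qquad 0\le p_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\\
|p_1(x,y)-p_1(x',y)|\le C|x-x'|^\alpha e^{-c|x-y|^2}\quad(|x-x'|\le1).
\end{gathered}
\end{equation}
Here $c,C,\alpha>0$ depend only on $d,\theta,\Theta$. Put $[f]^2=\sum_{n\in\Z^d}\|f\|^2_{C^\alpha(B_{2d}(n))}$.

\begin{lem}\label{basic}
With constants depending only on $d,\theta,\Theta,\Omega$, we have $[f]\le C\|f\|_2$ on $PW_\Omega$ and $c\le k(x,x)\le C$. For Borel functions $|\phi|\le\chi_{[0,\Omega]}$ the kernels $\phi(H)(x,y)$ are uniformly bounded and uniformly H\"older continuous.
\end{lem}

\begin{proof}
Write $f=e^{-H}g$ with $\|g\|_2\le e^\Omega\|f\|_2$, and write $\phi(H)(x,y)=\langle e^{2H}\phi(H)p_1(\cdot,y),p_1(\cdot,x)\rangle$. The upper bounds then follow from \eqref{heat}. For the lower bound, the spectral theorem gives $p_t(x,x)\le k(x,x)+e^{-t\Omega/2}p_{t/2}(x,x)$. Take $t$ large.
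\end{proof}

Let $S$ be relatively separated and $0<h\le1$. For $E\subseteq\R^d$ let $E_h$ be the set of points of $h\Z^d$ within distance $h\sqrt d$ of $E$. Comparing point values with means over cubes of side $h$ gives
\begin{align}
\|R_Sf\|&\le C_S\big(h^{-d/2}\|f\|_2+h^\alpha[f]\big),\label{up}\\
\|f\|_{L^2(E)}&\le C\big(h^{d/2}\|R_{E_h}f\|+h^\alpha[f]\big).\label{low}
\end{align}
In particular, $h\Z^d$ is a set of sampling for small $h$.

Sets of sampling are relatively separated, because $k(\cdot,x)\ge c/2$ on a ball of fixed radius about $x$. Sets of interpolation are separated, by the closed graph theorem and Lemma~\ref{basic}. A relatively separated $S$ is a set of interpolation if and only if the Gram matrix $(k(s,s'))_{s,s'\in S}$ is bounded below.

\subsection{The density of states}
For a bounded Borel set $J$ let
\[
N_B(J)=\int_BP_J(x,x)\,dx,\qquad N^*(J)=\limsup_{r\to\infty}\sup_x\frac{N_{B_r(x)}(J)}{|B_r|},
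\]
and $N_B(\Omega)=N_B([0,\Omega])$. The set function $N^*$ is the analogue of the outer measure in \cite{BK}. We call $\Omega$ a \emph{continuity point} if $N^*([\Omega-\eps,\Omega+\eps])\to0$ as $\eps\to0$. We call it a \emph{one-sided continuity point} if $N^*([\Omega-\eps,\Omega])\to0$ or $N^*((\Omega,\Omega+\eps])\to0$.

\subsection{Local operators and limit operators}
An operator $A$ between spaces of the form $L^2(\R^d)$ or $\ell^2(S)$ has \emph{propagation} at most $\rho$ if $1_EA1_F=0$ whenever $\dist(E,F)>\rho$. Norm limits of bounded operators of finite propagation are called \emph{local}. Locality is preserved by sums, products, adjoints and the continuous functional calculus. By \eqref{heat} and Schur's test, $e^{-H}$ and $R_Se^{-H}$ are local. Hence $\phi(H)$ is local for $\phi\in C_c([0,\infty))$.

We use Spagnolo's compactness theorem \cite[Ch.~5]{JKO}. Every sequence of symbols with bounds $\theta,\Theta$ has a subsequence $a_n$ that \emph{$G$-converges} to a symbol $b$ with the same bounds. Then $\dv b\nabla u=g$ whenever $u_n\rightharpoonup u$ in $W^{1,2}$ and $\dv a_n\nabla u_n\rightharpoonup g$ in $L^2$.

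If $a_n=a(\cdot+x_n)$ and $|x_n|\to\infty$, we call $H_b$ a \emph{limit operator} of $H_a$. For $a\in C_b^\infty$ this agrees with the notion in \cite{GK}.

\section{Statement of the Density Theorem}

\begin{thm}\label{main}
Let $a$ be any symbol on $\R^d$, and let $0<\eps<\Omega$.

(i) If $S$ is a set of sampling for $PW_\Omega$, then $\#(S\cap B)\ge N_B(\Omega-\eps)-o(|B|)$.

(ii) If $S$ is a set of interpolation, then $\#(S\cap B)\le N_B(\Omega+\eps)+o(|B|)$.

(iii) There are a set of sampling $S$ and a set of interpolation $T$ such that, for all sufficiently large balls,
\[
\#(S\cap B)\le N_B(\Omega+\eps)+\eps|B|,\qquad \#(T\cap B)\ge N_B(\Omega-\eps)-\eps|B|.
\]

(iv) If $\Omega$ is a one-sided continuity point, then (i) and (ii) hold with $\eps=0$.
\end{thm}

Since $N_B(\Omega)\asymp|B|$, we obtain the following.

\begin{cor}\label{crit}
Statements (i) and (ii) of Theorem B hold at every one-sided continuity point. All three statements hold at every continuity point.
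\end{cor}

Theorem B and cases (d), (e) of Theorem D therefore follow from the next result.

\begin{thm}\label{cont}
The number $\Omega>0$ is a continuity point if $d\le2$, or if $d=3$ and $a\in W^{2,\infty}$ is scalar, or if $\Omega$ is not an eigenvalue of any limit operator.
\end{thm}

\section{Proof of the Density Theorem}

\subsection{A trace identity}
Let $S$ be relatively separated. We call a bounded operator $A:L^2\to\ell^2(S)$ \emph{admissible} if
\[
\|A1_B\|_\HS^2=O(|B|),\qquad\|1_{B^c}A1_B\|_\HS^2+\|1_BA1_{B^c}\|_\HS^2=o(|B|).
\]

\begin{lem}\label{adm}
(i) If $E:L^2\to\ell^2(S)$ is local, then $Ee^{-H}$ is admissible. In particular, $R_S\phi(H)$ is admissible for $\phi\in C_c$.

(ii) If $\Omega$ is a one-sided continuity point, then $R_SP_{[0,\Omega]}$ is admissible.
\end{lem}

\begin{proof}
(i) The kernel of $A=Ee^{-H}$ has rows $A^*\delta_s$ and columns $Ep_1(\cdot,y)$. These are bounded in norm. By locality and \eqref{heat}, their norms outside $B_\rho(s)$ and $B_\rho(y)$, respectively, tend to zero uniformly as $\rho\to\infty$. For fixed $\rho$, the points $s,y$ within distance $\rho$ of $\partial B$ contribute $o(|B|)$. This proves admissibility. For the last assertion take $E=R_Se^{-H}\,e^{2H}\phi(H)$.

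(ii) Let $J$ be $[\Omega-\eps,\Omega]$ or $(\Omega,\Omega+\eps]$, whichever has $N^*(J)\to0$. Choose a continuous $0\le\phi\le1$ equal to $\chi_{[0,\Omega]}$ outside $J$. Then $X=P_{[0,\Omega]}-\phi(H)$ satisfies $X^2\le P_J$. Let $B'$ be $B$ enlarged by $1$. By Lemma~\ref{basic}, for $0<h\le1$,
\begin{gather*}
\|R_SX1_B\|_\HS^2\le CN_B(J),\\
\|1_BR_SX\|_\HS^2\le\sum_{s\in S\cap B}P_J(s,s)\le C\big(h^{-d}N_{B'}(J)+h^\alpha|B'|\big).
\end{gather*}
Choosing $h$ and then $\eps$ makes both bounds arbitrarily small multiples of $|B|$. Now apply (i) to $\phi$.
\end{proof}

For $\delta>0$ let $\tau_\delta(t)=t/(t+\delta)$. This function is operator monotone on $[0,\infty)$.

\begin{lem}\label{trace}
If $A$ is admissible, then $\tr\big(1_B\tau_\delta(AA^*)1_B\big)=\tr\big(1_B\tau_\delta(A^*A)1_B\big)+o(|B|)$.
\end{lem}

\begin{proof}
Put $Y=A^*(AA^*+\delta)^{-1}$. Then $\tau_\delta(AA^*)=AY$ and $\tau_\delta(A^*A)=YA$. Both $\|1_BY\|_\HS^2$ and $\|Y1_B\|^2_\HS$ are $O(|B|)$. Insert $1_B+1_{B^c}$ between the two factors. The terms with $1_B$ have equal traces. The remaining difference
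\[
\tr(1_BA1_{B^c}Y1_B)-\tr(1_BY1_{B^c}A1_B)
\]
is $o(|B|)$ by the Cauchy--Schwarz inequality.
\end{proof}

Fix continuous functions with
\[
\chi_{[0,\Omega-\eps]}\le\phi_-\le\chi_{[0,\Omega]}\le\phi_+\le\chi_{[0,\Omega+\eps]},
\]
and put $A_\pm=R_S\phi_\pm(H)$. Since $A_+$ vanishes on the range of $P_{(\Omega+\eps,\infty)}$, Lemma~\ref{trace} gives
\begin{equation}\label{plus}
\tr\big(1_B\tau_\delta(A_+A_+^*)\big)\le N_B(\Omega+\eps)+o(|B|).
\end{equation}
If $S$ is a set of sampling with lower bound $c_0$, then $A_-^*A_-\ge c_0P_{[0,\Omega-\eps]}$. Operator monotonicity and Lemma~\ref{trace} give
\begin{equation}\label{minus}
\tr\big(1_B\tau_\delta(A_-A_-^*)\big)\ge\tau_\delta(c_0)N_B(\Omega-\eps)-o(|B|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main} (i), (ii), (iv)]
The left side of \eqref{minus} is at most $\#(S\cap B)$. As $\delta$ is arbitrary, (i) follows. If $S$ is a set of interpolation, then $A_+A_+^*\ge c_1I$ for some $c_1>0$. The left side of \eqref{plus} is then at least $\tau_\delta(c_1)\#(S\cap B)$, and (ii) follows. For (iv), Lemma~\ref{adm}(ii) allows the choice $\phi_\pm=\chi_{[0,\Omega]}$.
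\end{proof}

\subsection{Sets near the critical density}
We use the following form of the theorem of Spielman and Srivastava \cite{SS}. If $0\le M\le I$ is a real $m\times m$ matrix and $0<\beta<1$, then $M$ has a principal submatrix of size at least $\beta^2\tr M-1$ that is bounded below by $(1-\beta)^2\tr M/m$.

\begin{lem}\label{select}
Let $\Lambda$ be relatively separated and $\eta>0$. There is $c=c(\Lambda,\eta)>0$ with the following property. For every real local operator $0\le M\le I$ on $\ell^2(\Lambda)$ there is $\Gamma\subseteq\Lambda$ such that $\langle Mx,x\rangle\ge c\|x\|^2$ on $\ell^2(\Gamma)$ and
\[
\#(\Gamma\cap B)\ge\tr(1_BM)-\eta|B|\quad\text{for all large }B.
\]
\end{lem}

\begin{proof}
Let $\#(\Lambda\cap Q)\le C_0|Q|$ for all cubes of side at least $1$. Fix $\beta$ with $(1-\beta^2)C_0\le\eta/4$, and put $c=(1-\beta)^2\eta/(8C_0)$. Choose $M'$ of finite propagation $\rho$ with $\|M-M'\|\le c/2$.

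Tile $\R^d$ by cubes $Q$ of side $L$, and let $Q'$ be $Q$ without a boundary layer of width $\rho$. If $\tr(1_{Q'}M)<\eta|Q|/4$, put $\Gamma_Q=\emptyset$. Otherwise select $\Gamma_Q\subseteq\Lambda\cap Q'$ by the quoted theorem, so that $M\ge2c$ on $\ell^2(\Gamma_Q)$.

Let $\Gamma=\bigcup\Gamma_Q$. The blocks do not interact through $M'$, so $M\ge2c-c/2-c/2=c$ on $\ell^2(\Gamma)$. Moreover
\[
\#\Gamma_Q\ge\tr(1_QM)-\eta|Q|/4-1-O(\rho L^{d-1}).
\]
Take $L$ large and sum over the cubes contained in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (iii)]
Let $\Lambda=h\Z^d$ be a set of sampling with lower bound $c_0$, and form $A_\pm$ with $\Lambda$. Take $\eta=\eps/2$ in Lemma~\ref{select}. Note that $c$ does not depend on $\delta$.

First let $M=\tau_\delta(A_-A_-^*)$ and $T=\Gamma$. The Gram matrix of $\Lambda$ dominates $A_-A_-^*\ge\delta M$, so $T$ is a set of interpolation. For small $\delta$, \eqref{minus} gives the required count.

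Next let $M=I-\tau_\delta(A_+A_+^*)=\delta(A_+A_+^*+\delta)^{-1}$ and $S=\Lambda\setminus\Gamma$. The required count follows from \eqref{plus}. For $f\in PW_\Omega$ we have $R_\Lambda f=A_+f$, and hence
\[
\|M^{1/2}R_\Lambda f\|^2=\delta\langle\tau_\delta(A_+^*A_+)f,f\rangle\le\delta\|f\|_2^2.
\]
It follows that $\sqrt c\,\|R_\Gamma f\|\le\sqrt\delta\,\|f\|_2+\|R_Sf\|$, and so
\[
\sqrt{c_0}\,\|f\|_2\le\|R_\Lambda f\|\le(1+c^{-1/2})\|R_Sf\|+\sqrt{\delta/c}\,\|f\|_2 .
\]
For $\delta<cc_0$, the set $S$ is a set of sampling.
\end{proof}

\section{Continuity of the Density of States}

Spectral projections commute with complex conjugation, so in this section all function spaces are real.

\subsection{Atoms and limit operators}

\begin{lem}\label{atom}
Suppose that $\Omega$ is not a continuity point, and put $J_n=[\Omega-1/n,\Omega+1/n]$. There are $\delta>0$ and balls $B^{(n)}$ with radii tending to infinity that have the following property.

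Let $V_n$ be closed subspaces of $P_{J_n}L^2$ of codimension at most $\delta|B^{(n)}|$. Then there are unit vectors $f_n\in V_n$ and points $x_n\in B^{(n)}$ such that a subsequence of $f_n(\cdot+x_n)$ converges locally uniformly to a function $u$ with $u(0)\ne0$. This $u$ is an eigenfunction of a limit operator, with eigenvalue $\Omega$.
\end{lem}

\begin{proof}
Choose $\delta$ and the balls so that $N_{B^{(n)}}(J_n)\ge3\delta|B^{(n)}|$. The reproducing kernel $k_n$ of $V_n$ has a bounded diagonal with mean at least $2\delta$ on $B^{(n)}$. Hence $k_n(x,x)\ge\delta$ on a fixed proportion of the ball. Pick such points $x_n$ with $|x_n|\to\infty$, and let $f_n$ be the normalization of $k_n(\cdot,x_n)$.

Then $f_n(x_n)\ge\sqrt\delta$ and $\|(H-\Omega)f_n\|_2\le1/n$. The translates $f_n(\cdot+x_n)$ are equicontinuous and bounded in $W^{1,2}$. Pass to a subsequence along which they converge and $a(\cdot+x_n)$ $G$-converges.
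\end{proof}

The choice $V_n=P_{J_n}L^2$ proves the assertion of Theorem~\ref{cont} on limit operators.

\subsection{Dimensions one and three}
For $d=1$ we argue as in \cite{BK}. Suppose that $\Omega$ is not a continuity point, and let $R=5/\delta$. Define $V_n$ by the conditions $f(z)=(af')(z)=0$ for all $z\in R\Z$ in the doubled ball $2B^{(n)}$. For large $n$ there are at most $\delta|B^{(n)}|$ conditions. Gronwall's inequality for the pair $(f,af')$ gives $|f_n(x_n)|\le C_R/n$. This contradicts $u(0)\ne0$.

For $d=3$ write $a=m^2I$ with $m>0$. Then $H-\Omega=mH'm$, where $H'=-\Delta+V$ and $V=\Delta m/m-\Omega/m^2$ is bounded. Let $J=[\Omega-\eps,\Omega+\eps]$ and $X=mP_J$, so that $\|H'X\|\le C\eps$. With $g(t)=t^{-1}\chi_{\{|t|>\eta\}}$ we have
\[
X=\chi_{[-\eta,\eta]}(H')X+g(H')H'X .
\]
In dimension three $\|1_B(1-\Delta)^{-1}\|_\HS^2\le C|B|$, and therefore $\|1_Bg(H')\|^2_\HS\le C_\eta|B|$. Thus
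\[
N_B(J)\le C\|1_BX\|_\HS^2\le C\tr\big(1_B\chi_{[-\eta,\eta]}(H')\big)+C_\eta\eps^2|B| .
\]
By \cite[Thm.~1.1]{BK}, the last trace is at most $C(\log1/\eta)^{-1/8}|B|$ for large $B$. Let $\eps\to0$ and then $\eta\to0$.

\subsection{Planar solutions and quasiregular maps}
For the rest of the section $d=2$. Constants depend on $\theta,\Theta,\Omega$ and on a small radius $r$ fixed below. Put
\[
\cE(f,v)=\int(a\nabla f\cdot\nabla v-\Omega fv).
\]
A \emph{solution} is a function $u$ with $\cE(u,v)=0$ for all test functions $v$. The next lemma adapts a step in \cite{LMNN}.

\begin{lem}\label{thin}
Let $U$ be a bounded open set with $\|v\|_2\le\ell\|\nabla v\|_2$ on $W_0^{1,2}(U)$, where $\ell\le\ell_0(\theta,\Theta,\Omega)$. Then there is a solution $\varphi\in1+W^{1,2}_0(U)$ in $U$ with $1\le\varphi\le2$. Extended by $1$, it satisfies $\cE(\varphi,v)\le0$ for all compactly supported $v\ge0$ in $W^{1,2}(\R^2)$.
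\end{lem}

\begin{proof}
For small $\ell$ the form $\cE$ is coercive on $W_0^{1,2}(U)$. So there is $w\in W_0^{1,2}(U)$ with $\cE(w,v)=\Omega\int v$ for all $v$ in this space. Testing with the negative part shows that $w\ge0$. Put $\varphi=1+w$. Testing with $v\min(1,w/\eps)$ and letting $\eps\to0$ gives the last assertion.

Next test with $\eta^2w$, where $\eta(x)=e^{-|x-y|/(\kappa\ell)}$ and $\kappa^2=4\Theta/\theta$. We obtain
\[
\theta\ell^{-2}\|\eta w\|_2^2\le(\theta\ell^{-2}/4+\Omega)\|\eta w\|_2^2+\Omega\|\eta\|_2\|\eta w\|_2 ,
\]
so $\|\eta w\|_2\le C\ell^3$. Local boundedness of subsolutions on $B_\ell(y)$ gives $w\le C\ell^2\le1$.
\end{proof}

If $u$ is a solution near the support of a test function $\eta$, and $f=u/\varphi$, then
\begin{equation}\label{ground}
\int\varphi^2a\nabla f\cdot\nabla\eta=\cE(u,\varphi\eta)-\cE(\varphi,u\eta)=-\cE(\varphi,u\eta).
\end{equation}

We need the following facts from \cite[Ch.~3, 5, 13, 16]{AIM}. Where $\dv(\varphi^2a\nabla f)=0$, the field $\varphi^2a\nabla f$ is locally the rotated gradient of a function $\tilde f$. This function solves a uniformly elliptic equation of the same type, and $f+i\tilde f$ is $K$-quasiregular with $K=K(\theta,\Theta)$. By Stoilow's theorem, $f+i\tilde f$ is a holomorphic function of any quasiconformal map with the same Beltrami coefficient.

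There is an increasing homeomorphism $\omega$ of $[0,\infty)$ such that every $K$-quasiconformal map $\Phi$ of the plane satisfies
\begin{equation}\label{qs}
|\Phi(y)-\Phi(x)|\le\omega(t)|\Phi(y')-\Phi(x)|\quad\text{if }|y-x|\le t|y'-x| .
\end{equation}
Normalized $K$-quasiconformal maps form a compact family. Their Jacobians, and those of their inverses, are bounded in $L^p_{\rm loc}$ for some $p\in(1,2]$.

\begin{lem}\label{small}
Let $r$ be small. For $z\in\R^2$ and $N\ge1$ there is a closed subspace of $PW_{\Omega+1}$ of codimension at most $2N$ on which
\[
\sup_{B_r(z)}|f|\le Ce^{-cN}\sup_{B_{4r}(z)}|f|+C\|(H-\Omega)f\|_2 .
\]
\end{lem}

\begin{proof}
Let $U=B_{4r}(z)$ and take $\varphi$ from Lemma~\ref{thin}. Choose $f_1\in W_0^{1,2}(U)$ so that $f-f_1$ is a solution in $U$. Then $\|f_1\|_\infty\le C\|(H-\Omega)f\|_2$.

By \eqref{ground}, $g=(f-f_1)/\varphi$ has a conjugate $\tilde g$, which we normalize by $\tilde g(z)=0$. Caccioppoli's inequality and local boundedness give $|g+i\tilde g|\le C\sup_U|g|$ on $B_{2r}(z)$. We require that $g+i\tilde g$ vanish at $N$ fixed distinct points of $B_r(z)$. These are $2N$ continuous linear conditions on $f$.

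Write $g+i\tilde g=G\circ\Phi$, where $\Phi$ maps $B_{2r}(z)$ $K$-quasiconformally onto the unit disc, $\Phi(z)=0$, and $G$ is holomorphic. By Mori's distortion theorem, $|\Phi|\le t=t(K)<1$ on $B_r(z)$. Dividing by a Blaschke product shows that $|G(\zeta)|\le(2t/(1+t^2))^N\sup|G|$ for $|\zeta|\le t$.
\end{proof}

\subsection{A bound for the doubling index}

\begin{prop}\label{doubling}
Let $r$ be small. For every $\delta>0$ there is $R_0$ such that the following holds for all symbols with bounds $\theta,\Theta$. If $u$ is a real solution in $\R^2$ with $|u|\le u(0)=1$, then
\[
\sup_{B_r(z)}|u|>e^{-\delta R^2}\sup_{B_{4r}(z)}|u|\qquad\text{for }R\ge R_0,\ |z|\le R .
\]
\end{prop}

\begin{proof}
Suppose that this fails along a sequence $R\to\infty$, with $a,u,z$ depending on $R$. Fix $\sigma\ge10$ with $\omega(8/\sigma)\le1/10$, and $\beta>1$ with $\omega(1/\beta)\le1/5$. The radius $r$ is small in terms of $\sigma,\theta,\Theta,\Omega$.

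\textbf{Step 1: Perforation.} Let $Z=\{u=0\}$. Choose a maximal $2\sigma r$-separated set $\{x_j\}$ among the points $x$ with $\dist(x,Z)\ge\sigma r$ and $|x-z|\ge2\sigma r$. Every point of the plane is within $4\sigma r$ of $Z\cup\{x_j\}$. Put
\[
D_j=\overline{B_r(x_j)},\qquad m_j=|u(x_j)|,\qquad U'=B_{\beta R}\setminus\textstyle\bigcup D_j,\qquad U=U'\setminus Z .
\]
By Harnack's inequality, $|u|\asymp m_j$ on $B_{\sigma r/2}(x_j)$. By H\"older continuity, $u\ge1/2$ on $\overline{B_{4\sigma r}}$. Hence this ball contains some $x_{j_0}$, and $m_{j_0}\ge1/2$.

Every circle of radius at most $5\sigma r$ about a point of $Z$ meets $Z$. Otherwise $u$ would have a strict sign on the circle, and then also inside, by coercivity and Harnack's inequality. Thus every $v\in C_c^\infty(U)$ satisfies $\|v\|_2\le C_\sigma r\|\nabla v\|_2$ on each ball $B_{5\sigma r}(x)$ with $x\in Z\cup\{x_j\}$. A subfamily of these balls covers the plane with bounded overlap, so Lemma~\ref{thin} applies to $U$.

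Let $f=u/\varphi$. If $\eta\in C_c^\infty(U')$, then $u\eta\in W_0^{1,2}(U)$. By \eqref{ground}, $\dv(\varphi^2a\nabla f)=0$ in $U'$.

We claim that the flux of $\varphi^2a\nabla f$ around $D_j$ has modulus at least $cm_j$. Take $0\le\eta_0\le\eta\le1$ with $\eta\in C_c^\infty(B_{\sigma r}(x_j))$ and $\eta=1$ near $D_j$, and with $\eta_0\in C_c^\infty(B_r(x_j))$ and $\eta_0=1$ on $B_{r/2}(x_j)$. Since $\varphi=1$ on $D_j$, the modulus of the flux is
\begin{equation}\label{flux}
-\cE(\varphi,|u|\eta)\ge-\cE(\varphi,|u|\eta_0)=\Omega\int|u|\eta_0\ge cm_j .
\end{equation}

\textbf{Step 2: Change of variables.} The Beltrami coefficient of $f+i\tilde f$ is well defined on $U'$. Extend it by zero. Let $\Phi$ be the corresponding quasiconformal map of the plane, normalized by $\Phi(0)=0$ and $\max_{|x|\le R}|\Phi(x)|=1$. Then $\Phi(B_{\beta R})\supseteq B_5$.

The function $h=f\circ\Phi^{-1}$ is harmonic on the connected set $\Phi(U')$, and $|h|\le1$. So $F=2\partial h$ is holomorphic there. Its period around $\Phi(D_j)$ is, up to a factor $\pm i$, the flux in \eqref{flux}. In particular $F\not\equiv0$.

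Put $\rho(x)=\max_{|y-x|\le4r}|\Phi(y)-\Phi(x)|$. By \eqref{qs},
\begin{equation}\label{round}
B_{10\rho(x)}(\Phi(x))\subseteq\Phi(B_{\sigma r/2}(x)).
\end{equation}
Let $\zeta_j=\Phi(x_j)$ and $\rho_j=\rho(x_j)$. The maps $\Phi(R\,\cdot)$ form a normal family. Hence those sets $\Phi(B_{\sigma r}(x))$ that meet $B_4$ have diameters tending uniformly to zero. We will work on $B_3$, so we keep only the $O(R^2)$ indices with $\zeta_j\in B_4$.

Let $\mathcal J$ be the Jacobian of $\Phi^{-1}$. H\"older's inequality applied to $\pi r^2=\int_{\Phi(D_j)}\mathcal J$ gives
\begin{equation}\label{radii}
\sum_j\rho_j^{2-2p}\le C\int_{B_5}\mathcal J^p\le CR^{2p}.
\end{equation}
In particular $\rho_j\ge R^{-C}$.

\textbf{Step 3: Filling the holes.} By \eqref{round}, the functions $F_j(\zeta)=\rho_jF(\zeta_j+\rho_j\zeta)/m_j$ are holomorphic on $1<|\zeta|<10$. They are uniformly bounded on $2\le|\zeta|\le9$, because $|h|\le Cm_j$ on $B_{10\rho_j}(\zeta_j)$. By \eqref{flux}, their periods are bounded away from zero.

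A limit of such functions is nonzero, so it has a zero-free annulus. By Montel's theorem there are therefore a uniform $\kappa\in(0,1)$ and radii $s_j\in[3,8]$ with $|F_j|\ge\kappa$ for $||\zeta|-s_j|\le\kappa$.

Fix a smooth $0\le\gamma\le1$ that vanishes on $(-\infty,-\kappa/2]$ and equals $1$ on $[\kappa/2,\infty)$. Define
\[
\Psi(\zeta_j+\rho_j\zeta)=\log(m_j/\rho_j)+\gamma(|\zeta|-s_j)\log|F_j(\zeta)|\qquad(|\zeta|\le9),
\]
where the last term is read as zero when $\gamma=0$. Put $\Psi=\log|F|$ elsewhere.

Then $\Psi$ is subharmonic on $B_3$ outside the transition annuli $A_j=\{\zeta_j+\rho_j\zeta:||\zeta|-s_j|\le\kappa/2\}$. On $A_j$ we have $|\nabla\Psi|\le C/\rho_j$ and $|\Delta\Psi|\le C/\rho_j^2$.

Set $\psi=R^{-2}\Psi$ and $g=CR^{-2}\sum_j\rho_j^{-2}\chi_{A_j}$. The annuli are disjoint. With \eqref{radii} we obtain
\begin{equation}\label{one}
\Delta\psi\ge-g,\qquad\|g\|_p\le C,\qquad\int_{\{g>0\}}|\nabla\psi|^2\le CR^{-2}.
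\end{equation}
Outside the discs $B_{2\rho_j}(\zeta_j)$, the gradient estimate for $h$ gives $|F|\le C/\min_j\rho_j$. Hence
\begin{equation}\label{two}
\psi\le o(1)\ \text{ on }B_3,\qquad\psi(\zeta_{j_0})\ge-o(1),\qquad|\zeta_{j_0}|\le1 .
\end{equation}

Now let $\zeta_*=\Phi(z)$, $t_2=\rho(z)$ and $t_1=t_2/(2\omega(4))$. Then $|\zeta_*|\le1$ and $t_2\to0$. By \eqref{round}, $\Psi=\log|F|$ on $B_{10t_2}(\zeta_*)$. By \eqref{qs}, $B_{2t_1}(\zeta_*)\subseteq\Phi(B_r(z))$. Therefore
\begin{gather*}
t_1\sup_{B_{t_1}(\zeta_*)}|F|\le C\sup_{B_r(z)}|u|,\\
\sup_{B_{4r}(z)}|u|\le2|u(z)|+2t_2\sup_{B_{t_2}(\zeta_*)}|F| .
\end{gather*}
The assumed failure of the proposition now gives
\begin{equation}\label{three}
\sup_{B_{t_2}(\zeta_*)}\psi-\sup_{B_{t_1}(\zeta_*)}\psi\ge\delta-o(1).
\end{equation}

\textbf{Step 4: The limit.} Let $v$ be the logarithmic potential with $\Delta v=g$. These potentials are bounded in $W^{2,p}(B_3)$, and hence equicontinuous. The functions $s=\psi+v$ are subharmonic. By \eqref{two} they are bounded above and do not tend to $-\infty$ uniformly on $\overline{B_1}$.

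By the compactness theorem for subharmonic functions \cite[Sect.~3.2]{Ho}, a subsequence converges in $W^{1,1}_{\rm loc}(B_3)$ to a subharmonic function $s_\infty$. We may also assume that $v\to v_\infty$ uniformly and in $W^{1,1}$, that $g\rightharpoonup g_\infty$ in $L^p$, and that $\zeta_*$ and $\zeta_{j_0}$ converge. Put $\psi_\infty=s_\infty-v_\infty$.

By \eqref{one}, $\int g\min(1,|\nabla\psi|)\to0$. Hence $\nabla\psi_\infty=0$ almost everywhere on $\{g_\infty>0\}$.

We now use the theorem of Ambrosio, Ponce and Rodiac \cite{APR}: \emph{if the Laplacian of a locally integrable function is a measure, then its absolutely continuous part vanishes almost everywhere on each level set of the gradient.} The negative part of $\Delta\psi_\infty=\Delta s_\infty-g_\infty$ is absolutely continuous and is carried by $\{g_\infty>0\}$. It therefore vanishes, and $\psi_\infty$ is subharmonic.

By \eqref{two} and Hartogs' lemma, $\psi_\infty\le0$ with equality at $\lim\zeta_{j_0}$. Thus $\psi_\infty\equiv0$, and $s_\infty=v_\infty$ is bounded.

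On the other hand, $M(t)=\sup_{B_t(\zeta_*)}s$ is a convex function of $\log t$. By \eqref{three} and the equicontinuity of $v$, its slope beyond $t_2$ is at least $c\delta$. So $M(t)\le C+c\delta\log t$ for each fixed $t<1$ and all large $R$. This makes $s_\infty$ unbounded below near $\lim\zeta_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont} for $d=2$]
Suppose that $\Omega$ is not a continuity point, and take $\delta$ from Lemma~\ref{atom}. Let $R$ be large and $N=\lfloor\delta R^2/10\rfloor$. Define $V_n$ by imposing the conditions of Lemma~\ref{small} at all points of $R\Z^2\cap2B^{(n)}$. For large $n$ the codimension is at most $\delta|B^{(n)}|$.

Along a further subsequence the lattices $R\Z^2-x_n$ converge. The eigenfunction $u$ from Lemma~\ref{atom} then satisfies
\[
\sup_{B_r(z)}|u|\le Ce^{-cN}\sup_{B_{4r}(z)}|u|
\]
for all $z$ in a translate of $R\Z^2$. Since $u$ vanishes at infinity, we may translate and normalize so that $|u|\le u(0)=1$. Some lattice point has $|z|\le R$. For large $R$ this contradicts Proposition~\ref{doubling}, applied with $c\delta/20$ in place of $\delta$.
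\end{proof}

\section{Geometric Beurling Densities}

\begin{lem}\label{conv}
Let $a_n\to b$ in $L^1_{\rm loc}$, with common ellipticity bounds, and let $\phi\in C_c$. Then $\phi(H_{a_n})(0,0)\to\phi(H_b)(0,0)$.
\end{lem}

\begin{proof}
We have
\[
(H_{a_n}+1)^{-1}-(H_b+1)^{-1}=(H_{a_n}+1)^{-1}\dv(a_n-b)\nabla(H_b+1)^{-1}.
\]
This tends to zero strongly, by dominated convergence. Hence $\phi(H_{a_n})\to\phi(H_b)$ strongly. The kernels are equicontinuous by Lemma~\ref{basic}, so they converge pointwise.
\end{proof}

\subsection{Symbols that oscillate slowly in the mean}
Fix $\phi\in C_c$ and $\eps>0$, and put $w_\rho(x)=\int_{B_\rho}|a(x+y)-a(x)|\,dy$. There is $\rho$ such that $w_\rho(x)\le1/\rho$ implies
\[
\Big|\phi(H)(x,x)-(2\pi)^{-d}\det a(x)^{-1/2}\int\phi(|\xi|^2)\,d\xi\Big|\le\eps .
\]
Otherwise a sequence of translates of $a$ would converge in $L^1_{\rm loc}$ to a constant matrix and would violate Lemma~\ref{conv}.

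By \eqref{mean} and dominated convergence, $\int_Bw_\rho=o(|B|)$. So the estimate holds outside a subset of $B$ of measure $o(|B|)$. Approximating $\chi_{[0,E]}$ from above and below gives
\[
N_B(E)=c_dE^{d/2}\nu(B)+o(|B|)\qquad(E>0).
\]
Every $\Omega$ is therefore a continuity point, and Theorem D(a) follows.

\subsection{Periodic and almost periodic symbols}
If $a$ is periodic, so is $P_J(x,x)$. Its mean defines a Borel measure $n$, and $N_B(J)=n(J)|B|+o(|B|)$. We put $\cN(\Omega)=n([0,\Omega])$.

Since $n((\Omega,\Omega+\eps])\to0$, every $\Omega$ is a one-sided continuity point. It is a continuity point exactly when $P_{\{\Omega\}}=0$. This proves Theorem D(b). Together with Theorem~\ref{cont}, it also shows that periodic planar operators have no eigenvalues.

If $a$ is Bohr almost periodic, then so is $\phi(H)(x,x)$ for $\phi\in C_c$, by Lemma~\ref{conv}. The means define a measure $n$ with $N^*(J)\le n(J)$ for compact intervals $J$. Only its countably many atoms can fail to be continuity points. This proves Theorem D(c).

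\subsection{Variable bandwidth in dimension $d=1$}

\begin{proof}[Proof of Corollary E]
We show that $\#(Z\cap B)=N_B(\Omega)+o(|B|)$. Let $q(f)=\int a|f'|^2$. On each interval $I_j$ between consecutive zeros, the lowest Dirichlet eigenvalue is $\Omega$. Hence $|I_j|\asymp1$.

Let $\Omega'<\Omega$ and $f\in PW_{\Omega'}$. Let $\ell$ agree with $f$ on $Z$, with $a\ell'$ constant on each $I_j$. Then
\[
\Omega'\|f\|_2^2\ge q(f)=q(\ell)+q(f-\ell)\ge\Omega\|f-\ell\|_2^2 .
\]
So $(1-\sqrt{\Omega'/\Omega})\|f\|_2\le\|\ell\|_2\le C\|R_Zf\|$, and $Z$ is a set of sampling for $PW_{\Omega'}$. Theorem~\ref{main}(i) and Theorem~\ref{cont} give the lower bound for $\#(Z\cap B)$.

Now let $\Omega'>\Omega$, and let $e_j$ be the normalized restriction of $u$ to $I_j$. For $g=\sum c_je_j$ we have $q(g)=\Omega\|c\|^2$, and so $\|P_{[0,\Omega']}g\|_2^2\ge(1-\Omega/\Omega')\|c\|^2$. Take a continuous $\phi$ with $\chi_{[0,\Omega']}\le\phi\le\chi_{[0,\Omega'+\eps]}$, and put $Af=(\langle\phi(H)f,e_j\rangle)_j$, indexed by the left endpoints of the $I_j$.

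Then $A$ is admissible by Lemma~\ref{adm}, and $AA^*$ is bounded below. The proof of Theorem~\ref{main}(ii) gives $\#(Z\cap B)\le N_B(\Omega'+\eps)+o(|B|)$. Apply Theorem~\ref{cont} again.
\end{proof}

\section{A Space without Critical Density}

Let $d\ge3$. In this section ``H\"older'' means H\"older continuous of every order less than one.

By Filonov's theorem \cite{Fi}, some H\"older symbol has a compactly supported eigenfunction with an eigenvalue $\lambda>0$. The case $d=3$ implies the others. Indeed, move the support into $\{x_3>0\}$, substitute $x_3=|y|^{d-2}$ with $y\in\R^{d-2}$, and add the Laplacian in the angular variables of $y$. The volume element in these coordinates is constant.

After multiplying the symbol by a constant, we may assume that $\lambda=\Omega$.

\subsection{An isolated flat band}
Let $b(t)=\eps^2+\sin^2\pi t$, and consider $-(bv')'$ on $(0,1)$. Hardy's inequality gives $\int|v-v(1/2)|^2\le\int b|v'|^2$, so the second Neumann eigenvalue is at least $1$. The test function $\min(1,\dist(t,\Z)/\eps)$ shows that the first Dirichlet eigenvalue is $O(\eps)$.

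By bracketing, the periodic operator on $\R$ has its spectrum in $[0,C\eps]\cup[1,\infty)$. Fix a small $\eps$ and put $a_0=2\lambda\operatorname{diag}(b(x_1),\dots,b(x_d))$. By separation of variables, $\lambda$ is not in the spectrum of $H_{a_0}$.

\begin{lem}\label{defect}
There are a H\"older symbol $a_1$, equal to $a_0$ outside a compact set, and a closed ball $K$ with the following properties.

(i) The symbol $a_1$ is smooth outside $K$. The number $\lambda$ is a simple isolated eigenvalue of $H_{a_1}$, with a real normalized eigenfunction $u$ supported in $K$.

(ii) There are a solution $w\in W^{1,2}(K)$ of $-\dv a_1\nabla w=\lambda w$ in the interior of $K$, and a smooth symmetric matrix field $Q$ supported in that interior, such that
\[
\int Q\nabla u\cdot\nabla u=0,\qquad\int Q\nabla u\cdot\nabla w\ne0 .
\]
\end{lem}

\begin{proof}
(i) Consider all H\"older symbols that equal $a_0$ outside a compact set and have a compactly supported eigenfunction for $\lambda$. This class is not empty. For each member the resolvent is a compact perturbation of that of $H_{a_0}$, so $\lambda$ is isolated and has finite multiplicity. By Schauder theory, the eigenfunctions have H\"older gradients. Choose $a_1$ with minimal multiplicity.

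Let $u\ne0$ be any compactly supported eigenfunction. Let $X\ge0$ be a compactly supported H\"older matrix field with $X\nabla u=0$. Then $a_1+tX$ belongs to the class for $t>0$. If $X\nabla v\ne0$ for some eigenfunction $v$, first order perturbation theory shows that the multiplicity drops for small $t$. So $X\nabla v=0$ for all eigenfunctions $v$.

Take first scalar fields $X$ supported off $\supp u$. A solution that is constant on an open set vanishes there, so $\supp v\subseteq\supp u$. Exchanging roles, we see that all nonzero eigenfunctions have the same support.

Take next $X=|\nabla u|^2I-\nabla u\otimes\nabla u$. Then $\nabla u\wedge\nabla v=0$, so the compactly supported field $Y=u\nabla v-v\nabla u$ is the gradient of a compactly supported function. Since $\dv(a_1Y)=0$, we get $Y=0$. Thus $v=cu$ on a component of $\{u\ne0\}$. The eigenfunction $v-cu$ has smaller support than $u$, so it is zero. The eigenvalue is simple.

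Let $K$ be the smallest closed ball about $0$ that contains $\supp u$. Mollify $a_1$ outside $K$ at the scale $t\eta(x)\dist(x,K)$, where $\eta$ is a smooth cutoff equal to $1$ on a large ball. For small $t$ the new symbol is H\"older, smooth outside $K$, and uniformly close to the old one. It still has the eigenfunction $u$, and the eigenvalue remains simple.

(ii) Pick $x_0\in\partial K\cap\supp u$. By the Fredholm alternative, the Dirichlet problem in $K$ is solvable for all data $g\in C^\infty(K)$ that are annihilated by finitely many $W^{1,2}$-continuous functionals. Evaluation at $x_0$ is not $W^{1,2}$-continuous, so there are such data with $g(x_0)=1$. The solution $w$ is continuous on $K$, and $w(x_0)=1$.

Suppose that no $Q$ exists. Then for some constant $c$ we have $\int Q\nabla u\cdot\nabla(w-cu)=0$ for all $Q$. So $\nabla(w-cu)=0$ on the open set $O=\{\nabla u\ne0\}$, and the equation gives $w=cu$ on $O$. But $x_0\in\supp u=\overline O$ and $u(x_0)=0$. This contradicts $w(x_0)=1$.
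\end{proof}

Let $L$ be a large integer. Let $a_2$ be the $L\Z^d$-periodic symbol that equals $a_1$ on $[-L/2,L/2]^d$. Put $u_n=u(\cdot-Ln)$, $K_n=K+Ln$ and $E=\R^d\setminus\bigcup K_n$.

\begin{lem}\label{flat}
For large $L$, the point $\lambda$ is isolated in the spectrum of $H_{a_2}$, and the functions $u_n$ form an orthonormal basis of the eigenspace.
\end{lem}

\begin{proof}
Choose $\eta\in C_c^\infty((-3/4,3/4)^d)$ with $\eta=1$ on $[-1/4,1/4]^d$ and $\sum_n\eta(\cdot-n)^2=1$. Put $\eta_n(x)=\eta(x/L-n)$. Let $f$ be in the domain of $H_{a_2}$ and orthogonal to all $u_n$. Then $\eta_nf\perp u_n$. On $\supp\eta_n$ the symbol is a translate of $a_1$, and it equals $a_0$ where $\nabla\eta_n\ne0$. Hence, with constants independent of $L$,
\[
c\|\eta_nf\|_2\le\|\eta_n(H_{a_2}-\lambda)f\|_2+CL^{-1}\|f\|_{W^{1,2}(\supp\eta_n)} .
\]
Square and sum over $n$, and use $\|f\|_{W^{1,2}}\le C(\|f\|_2+\|(H_{a_2}-\lambda)f\|_2)$. For large $L$ this gives $\|(H_{a_2}-\lambda)f\|_2\ge c'\|f\|_2$.
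\end{proof}

\subsection{Coupling two eigenfunctions}
For $I\subseteq\Z^d$, call a symbol $b$ \emph{$I$-flat} if the following hold. It is smooth on $E$ and equals $a_2$ on $K_n$ for $n\in I$. The point $\lambda$ is isolated in the spectrum of $H_b$, and the eigenspace is spanned by $\{u_n:n\in I\}$.

\begin{lem}\label{couple}
Let $I$ be infinite, let $b$ be $I$-flat, let $m\ne n$ lie in $I$, and let $\eps>0$. There is an $(I\setminus\{m,n\})$-flat symbol $b'$ with $\|b'-b\|_{C^1}<\eps$ and
\[
\|\chi_{[0,\lambda)}(H_{b'})-\chi_{[0,\lambda)}(H_b)-\pi\|<\eps ,
\]
where $\pi$ is the orthogonal projection onto the line through $u_m+u_n$.
\end{lem}

\begin{proof}
Let $G:W^{-1,2}\to W^{1,2}$ be the reduced resolvent of $H_b$ at $\lambda$. For $i=m,n$, let $Q_i$ and $w_i$ be the translates of $Q$ and $w$ to $K_i$. The distribution $\xi_i=-\dv(Q_i\nabla u_i)$ annihilates the eigenspace. So $y_i=G\xi_i$ solves $(H_b-\lambda)y_i=\xi_i$.

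We claim that $y_i\not\equiv0$ on $E$. Otherwise the restriction of $y_i$ to $K_i$ lies in $W_0^{1,2}$. Test its equation with an extension of $w_i$ supported near $K_i$. Since $w_i$ is a solution in $K_i$, we get $\int Q_i\nabla u_i\cdot\nabla w_i=0$, contrary to Lemma~\ref{defect}.

The set $E$ is connected, and $b$ is smooth there. By unique continuation, $\nabla y_m$ and $\nabla y_n$ are both nonzero on a dense open subset of $E$. Hence $\int X\nabla y_m\cdot\nabla y_n\ne0$ for some symmetric $X\in C_c^\infty(E)$.

For small $s$ the symbol $b+sX$ is $I$-flat. The derivative of $c=\langle\xi_m,G\xi_n\rangle$ with respect to $s$ at $0$ is $-\int X\nabla y_m\cdot\nabla y_n$. After an arbitrarily small change of $b$, we may therefore assume that $c\ne0$. After changing the sign of $Q_n$ if necessary, $c>0$.

Choose smooth symmetric $V_i$, supported in the interior of $K_i$, with $\int V_i\nabla u_i\cdot\nabla u_i=\langle\xi_i,G\xi_i\rangle$. Put
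\[
b_t=b+t(Q_m+Q_n)+t^2(V_m+V_n).
\]
The other functions $u_i$, $i\in I$, remain eigenfunctions. On their orthogonal complement, $\lambda$ is an isolated double eigenvalue at $t=0$.

We apply analytic perturbation theory \cite[Ch.~II.2, VII.4]{Ka}. The first order matrix in the basis $u_m,u_n$ vanishes. The second order matrix is
\[
\Big(\int(V_m+V_n)\nabla u_i\cdot\nabla u_j-\langle\xi_i,G\xi_j\rangle\Big)_{i,j}=\begin{pmatrix}0&-c\\-c&0\end{pmatrix}.
\]
So the eigenvalue splits into $\lambda\pm ct^2+O(t^3)$, and the projection for the lower branch tends to $\pi$. The projection for the rest of the spectrum below $\lambda$ depends continuously on $t$. Take $b'=b_t$ with small $t\neq0$.
\end{proof}

\subsection{Proof of Theorem C}

\textbf{Step 1: A model space.} Let $\cH_0=\chi_{[0,\lambda)}(H_{a_2})L^2$, and let $n_0$ be the mean of the diagonal of its kernel. For $PW_\lambda(H_{a_2})$ the corresponding mean is $n_0+\kappa$, where $\kappa=L^{-d}$.

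By Lemma~\ref{flat} we can apply Theorem~\ref{main}(iii) in the spectral gaps on both sides of $\lambda$. This gives a set of sampling $S_0$ for $\cH_0$ and a set of interpolation $T_0$ for $PW_\lambda(H_{a_2})$ with
\[
D^+(S_0)\le n_0+\kappa/8,\qquad D^-(T_0)\ge n_0+7\kappa/8 .
\]
Let $M\ge2$ be an integer. Enumerate $M\Z^d$ as $(m_j)_{j\ge1}$ and its complement in $\Z^d$ as $(n_j)_{j\ge1}$. Put $\mathcal K=\bigcup_jK_{m_j}$. With $\mathcal K_h$ as in \eqref{low}, define
\[
\cH_*=\cH_0\oplus\overline{\operatorname{span}}\{u_{m_j}+u_{n_j}\},\qquad S=S_0\cup\mathcal K_h,\qquad T=T_0\setminus\mathcal K .
\]

Let $f=f_0+\sum c_j(u_{m_j}+u_{n_j})\in\cH_*$. Then $c_j=\langle f,u_{m_j}\rangle$. The sampling inequality for $f_0$, together with \eqref{up} and \eqref{low}, gives
\[
\|f\|_2\le C\|R_{S_0}f\|+C\|c\|,\qquad\|c\|\le\|f\|_{L^2(\mathcal K)}\le C\|R_Sf\|+Ch^\alpha\|f\|_2 .
\]
The constants do not depend on $h$ or $M$. Fix $h$ so small that $S$ is a set of sampling for $\cH_*$.

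The functions $u_{m_j}$ vanish on $T$. In an interpolant from $PW_\lambda(H_{a_2})$ we may therefore replace the coefficient of $u_{m_j}$ by that of $u_{n_j}$. So $T$ is a set of interpolation for $\cH_*$.

Now fix $M$ so large that
\begin{equation}\label{dens}
D^+(S)\le n_0+\kappa/4,\qquad D^-(T)\ge n_0+3\kappa/4 .
\end{equation}
The diagonal of the kernel $k_*$ of $\cH_*$ is that of $\cH_0$ plus $\frac12\sum_nu_n^2$. Its mean is $n_0+\kappa/2$.

\textbf{Step 2: The symbol.} Let $\eps>0$ be small and $b_0=a_2$. Obtain $b_j$ from $b_{j-1}$ by Lemma~\ref{couple}, applied to the pair $m_j,n_j$ with a tolerance $\eps_j\le2^{-j}\eps$. The limit $a=\lim b_j$ is a H\"older symbol.

At stage $j$ choose $0<\gamma_j<1/j$ so that $H_{b_j}$ has no spectrum in $(\lambda,\lambda+2\gamma_j)$. The resolvent depends continuously in norm on the symbol. So we can take all later tolerances so small that
\[
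\|\chi_{[0,\lambda+\gamma_j]}(H_a)-\chi_{[0,\lambda]}(H_{b_j})\|\le2^{-j}.
\]
By construction, $\chi_{[0,\lambda]}(H_{b_j})$ is within $\eps$ of the projection onto
\[
\cH_0\oplus\operatorname{span}\{u_{m_i}+u_{n_i}:i\le j\}\oplus\overline{\operatorname{span}}\{u_{m_i},u_{n_i}:i>j\}.
\]
These projections converge strongly to the projection $P_*$ onto $\cH_*$. Also $\chi_{[0,\lambda+\gamma_j]}(H_a)$ converges strongly to $P=\chi_{[0,\lambda]}(H_a)$. Hence $\|P-P_*\|\le\eps$.

\textbf{Step 3: Stability.} Let $f$ be a unit vector in one of the spaces $PW_\lambda(H_a)$ and $\cH_*$, and let $g$ be its projection onto the other. Then $\|f-g\|_2\le\eps$. By Lemma~\ref{basic}, $[f-g]\le C$ uniformly in $\eps$.

By \eqref{up}, the restrictions of $f-g$ to $S$, to $T$ and to any single point tend to zero uniformly as $\eps\to0$. For small $\eps$, the set $S$ is therefore a set of sampling for $PW_\lambda(H_a)$. Data on $T$ can be interpolated boundedly up to a relative error $1/2$, and hence exactly by iteration. Finally, $|k(x,x)-k_*(x,x)|\le\kappa/8$ for all $x$.

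Now \eqref{dens} gives $D^+(S)<D^-(T)$, as well as
\[
D_0^+(S)\le\frac{n_0+\kappa/4}{n_0+3\kappa/8}<1<\frac{n_0+3\kappa/4}{n_0+5\kappa/8}\le D_0^-(T).
\]
This proves Theorem C. \qed

\section{Outlook}

Theorems B and C settle the existence of a critical density for measurable and for H\"older symbols. Theorem C also shows that $\eps$ cannot be dropped from Theorem~\ref{main}(i) and (ii).

For Lipschitz or smooth symbols in dimension $d\ge3$, unique continuation excludes Filonov's example, and the question is open. By Corollary~\ref{crit}, one-sided continuity of the density of states would suffice for the necessary conditions. Two-sided continuity for all smooth symbols would include the absence of flat bands for smooth periodic $H_a$. This is part of \cite[Conj.~6.13]{Ku}, and it has been proved for generic symbols \cite{FH}.

In the plane, the proof of Proposition~\ref{doubling} uses compactness and gives no rate. It would be interesting to know whether the density of states is log-H\"older continuous there, as it is for Schr\"odinger operators \cite{BK}.

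\end{document}
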